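\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Besicovitch covering theorem in all Carnot groups]{A Besicovitch covering theorem in all Carnot groups and sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A15, 28C15, 43A80, 53C17}


\begin{abstract}
In Carnot groups of step at least 3, the Besicovitch Covering Property (BCP) is known to fail for every homogeneous distance. We prove that the symmetry of the distance is the only obstruction. Every Carnot group carries an explicit homogeneous asymmetric distance, arbitrarily close to a symmetric one, that satisfies the strong form of BCP. Hence the Vitali covering theorem and the differentiation theorem hold for all Radon measures with respect to the left translates of the dilates of a single compact set. We prove a local analogue on every sub-Riemannian manifold, equiregular or not. We also show that a group with dilations has a homogeneous gauge with BCP if and only if its dilations are diagonalizable over $\C$, and we remove the continuity assumption from Le Donne and Rigot's classification in the symmetric case.
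\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The covering theorem of Besicovitch \cite{B} is the tool that allows one to differentiate an arbitrary Radon measure in the Euclidean space. Unlike the elementary covering lemma of Vitali, it does not enlarge the balls, so it requires no doubling condition on the measure. See \cite{federer}, \cite{mattila} and \cite{rigot-notes} for its role in geometric measure theory.

Attempts to carry it over to sub-Riemannian geometry have mostly ended in counterexamples. The Besicovitch Covering Property (BCP) fails in the Heisenberg groups for the Kor\'anyi distance (\cite{KR}, \cite{SW}) and for the Carnot-Carath\'eodory distance (\cite{rigot}). Le Donne and Rigot found homogeneous distances on these groups that do satisfy BCP (\cite{LR-heis}), but showed that their natural analogues fail in step 3 and higher (\cite{LR-step3}). They then proved in \cite{LR-graded} that, in step 3 and higher, every homogeneous distance fails both BCP and the differentiation theorem for some measure. Thus the three basic tools of Euclidean geometric measure theory, namely translations, dilations and Besicovitch's theorem, appeared to be incompatible beyond step 2.

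We prove in this paper that they are compatible in every step, see Theorem~\ref{thm:main}. One can keep left-invariance, homogeneity and the triangle inequality. Only the identity $d(p,q)=d(q,p)$ has to be relaxed, and only by a factor $1+\eps$.

We begin with the definitions. Given a set $Y$ and a function $\rho:Y\times Y\to[0,+\infty)$, the ball with center $p$ and radius $r>0$ is $B_\rho(p,r):=\{q\in Y;\; \rho(p,q)\leq r\}$. We call $\rho$ an \emph{asymmetric distance} if it vanishes exactly on the diagonal and $\rho(p,y)\leq \rho(p,q)+\rho(q,y)$ for all $p,q,y\in Y$. Symmetry is allowed but not required.

\begin{definition}[Besicovitch Covering Properties] \label{def:bcp}
We say that $\rho$ satisfies the \emph{strong BCP} if there is an integer $N$ with the following property. Whenever $A\subset Y$ is bounded and a ball centered at $p$ is given for each $p\in A$, one can cover $A$ by $N$ countable subfamilies of these balls, each made of pairwise disjoint balls. We say that $\rho$ satisfies \emph{BCP} if one can instead cover $A$ by a countable subfamily such that no point of $Y$ lies in more than $N$ of its balls.
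\end{definition}

A \emph{group with dilations} is a connected and simply connected nilpotent Lie group $G$, with identity $e$ and Lie algebra $\g$, together with a derivation $D$ of $\g$ whose eigenvalues have positive real parts. The dilation $\delta_r$, $r>0$, is the automorphism with differential $r^D$. Let $w_1<\dots<w_s$ be the real parts of the eigenvalues. Grouping the generalized eigenspaces accordingly gives the \emph{layers}
$$\g=V_1\oplus\dots\oplus V_s.$$
One has $[V_a,V_b]\subset V_k$ if $w_k=w_a+w_b$, and $[V_a,V_b]=\{0\}$ if there is no such $k$. We say that the dilations are \emph{diagonalizable} if $D$ is diagonalizable over $\C$. The group is \emph{graded} if $D$ is the multiplication by $w_k$ on each $V_k$. It is a \emph{Carnot group} of step $s$ if moreover $w_k=k$ and $V_1$ generates $\g$.

\begin{definition} \label{def:gauge}
A \emph{homogeneous gauge} on $G$ is a function $\rho:G\times G\to[0,+\infty)$ such that $\rho(gp,gq)=\rho(p,q)$ and $\rho(\delta_r p,\delta_r q)=r\rho(p,q)$ for all $g,p,q\in G$ and $r>0$, and such that $K:=B_\rho(e,1)$ is a relatively compact neighborhood of $e$.
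\end{definition}

The balls of $\rho$ are the sets $p\,\delta_r(K)$, and any two homogeneous gauges are comparable up to multiplicative constants. The gauge is symmetric if and only if $K=K^{-1}$. On a graded group, the symmetric gauges are the homogeneous quasi-distances of \cite{LR-step3} and \cite{LR-graded}, see \cite[Proposition~2.26]{LR-graded}.

\medskip

We can now state the main theorem.

\begin{theorem} \label{thm:main}
Let $G$ be a Carnot group of any step or, more generally, a group with diagonalizable dilations and $w_1\geq 1$. For every $\eps>0$ there is a continuous homogeneous gauge $\rho$ on $G$ such that

(i) $\rho$ is an asymmetric distance,

(ii) $\rho(q,p)\leq(1+\eps)\,\rho(p,q)$ for all $p,q\in G$,

(iii) $\rho$ satisfies the strong BCP.
\end{theorem}

The gauge is explicit. Write $p^{-1}q=\exp(u_s)\cdots\exp(u_1)$ with $u_k\in V_k$, in this order. For suitable Euclidean norms on the layers (arbitrary ones if $G$ is graded), set
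\begin{equation} \label{e:gauge}
F_1:=|u_1|,\qquad F_k:=\lambda\,F_{k-1}^{\,w_k/w_{k-1}}+|u_k|,\qquad \rho:=\max_{1\leq k\leq s}\ \eps_k\,F_k^{1/w_k}.
\end{equation}
Property (iii) holds as soon as $\lambda$ is large. Properties (i) and (ii) then hold as soon as the ratios $\eps_k/\eps_{k-1}$ are small. In these coordinates the unit ball is a convex body.

\begin{corollary} \label{cor:main}
Let $G$ and $\rho$ be as in Theorem~\ref{thm:main} and let $\mu$ be any Radon measure on $G$.

(i) (Vitali covering theorem) If a family of balls contains arbitrarily small balls centered at each point of a set $A$, then some countable disjoint subfamily covers $\mu$-almost all of $A$.

(ii) (Differentiation theorem) For every $f\in L^1_{\rm loc}(\mu)$ and $\mu$-almost every $p$,
$$\lim_{r\to0}\ \frac{1}{\mu(B_\rho(p,r))}\int_{B_\rho(p,r)}f\,d\mu=f(p).$$

(iii) The centered maximal operator is of weak type $(1,1)$, with a constant independent of $\mu$.
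\end{corollary}

Next, we dispense with the group structure. By a \emph{sub-Riemannian manifold} we mean a connected smooth manifold $M$ with finitely many smooth vector fields $Z_i$ whose iterated brackets span every tangent space. The Carnot-Carath\'eodory distance $d(p,q)$ is the infimum of $\int|h(t)|\,dt$ over the curves from $p$ to $q$ with $\dot\gamma=\sum_i h_iZ_i(\gamma)$. We assume neither constant rank nor equiregularity. For the failure of the differentiation theorem for $d$ itself, see \cite{LR-graded}.

\begin{theorem} \label{thm:manifolds}
Every sub-Riemannian manifold $M$ carries a continuous asymmetric distance $\rho$ with the following properties. For every compact set $E\subset M$ there are $C$, $N$ and $r_E>0$ such that $C^{-1}d\leq\rho\leq Cd$ on $E\times E$, and such that the conclusion of the strong BCP holds, with constant $N$, for all $A\subset E$ and all families of balls with radii less than $r_E$. In particular, (i) and (ii) of Corollary~\ref{cor:main} hold for every Radon measure on $M$. If $M$ is compact, then $\rho$ satisfies the strong BCP.
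\end{theorem}

The last two results show that Theorem~\ref{thm:main} is sharp. First, diagonalizability is exactly what is needed.

\begin{theorem} \label{thm:classification}
For a group with dilations, the following are equivalent:

(i) the dilations are diagonalizable,

(ii) some continuous homogeneous gauge satisfies the strong BCP,

(iii) some homogeneous gauge satisfies BCP,

(iv) for some continuous homogeneous gauge, the differentiation theorem holds for all Radon measures.
\end{theorem}

Second, symmetry cannot be recovered by giving up regularity. The main theorem of \cite{LR-graded} is the equivalence below for \emph{continuous} quasi-distances. We give a short independent proof that needs no continuity.

\begin{theorem} \label{thm:symmetric}
A graded group has a symmetric homogeneous gauge with BCP if and only if $[V_a,V_b]=\{0\}$ for all $a\neq b$. In that case it has a continuous one with the strong BCP.
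\end{theorem}

Let us compare these statements with the known positive results. Non-symmetric sets were already allowed by Morse \cite{morse}, for the usual dilations of $\R^n$. For anisotropic dilations of $\R^n$, see Aimar and Forzani \cite{AF}. In the parabolic space, the strong BCP for $(|x|^2+|t|)^{1/2}$, which is $F_2^{1/2}$ up to scaling, was recently proved by Dobronravov \cite{dobronravov}. In the first Heisenberg group, the quadratic behavior of $F_2$ at the poles is the one singled out by Nicolussi Golo and Rigot \cite{GR}. We know of no earlier proof of the strong BCP for a homogeneous distance on a non-abelian group. Finally, Assouad's embedding theorem \cite{assouad} provides, on any doubling metric space, a comparable quasi-distance with the strong BCP. That construction gives neither the triangle inequality nor any invariance.

The proof of Theorem~\ref{thm:main} has two ingredients, both suggested by the negative results. The argument of \cite{LR-step3} rests on a conflict: BCP forces the first layer to enter the equation of the sphere with an exponent at least $s$, whereas a Heisenberg quotient forbids such flatness. The nested form of \eqref{e:gauge} resolves this conflict. The first layer enters with exponent $k$ when it is compared with the $k$-th layer. The second ingredient is the order of the factors $\exp(u_k)$. With this order, the error that the group law transfers from a layer to a higher one has exactly the size that the gradient of $F_k$ can absorb, see Lemma~\ref{lem:addition} and \eqref{e:gradient}. This order is not preserved by inversion, which is why symmetry is lost. The two ingredients are combined in Section~\ref{section:frames} by means of Ramsey's theorem, which was used in \cite{LR-graded} to treat products of metric spaces. Section~\ref{section:chains} contains the reduction of the covering theorem to a finite problem. The remaining sections contain the proofs of the four theorems.

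\section{Besicovitch chains} \label{section:chains}

The strong BCP follows from a bound on the number of large balls that meet one small ball. We isolate the relevant configurations.

\begin{definition}[Chain] \label{def:chain}
Let $\rho:Y\times Y\to[0,+\infty)$. A \emph{chain} of length $L$ with center $x\in Y$ is a sequence $(p_i,x_i,r_i)\in Y\times Y\times(0,+\infty)$, $1\leq i\leq L$, such that for all $i$ and all $j>i$,
$$\rho(p_i,x_i)\leq r_i,\qquad \rho(x,x_i)\leq r_L,\qquad \rho(p_i,p_j)>r_i,\qquad r_j\leq r_i/2.$$
\end{definition}

A subsequence of a chain is a chain. If the second condition only holds in the form $\rho(x,x_i)\leq Cr_L$, we get a chain by deleting a number of final terms that depends only on $C$. The next lemma is Besicovitch's classical selection argument, which makes no use of the symmetry of $\rho$.

\begin{lemma} \label{lem:covering}
Let $d$ be a distance on $Y$, let $E\subset Y$ be such that $(E,d)$ is a doubling metric space, and let $0<r_0\leq+\infty$. Assume that, for some $C\geq 1$,
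$$B_d(p,r/C)\subset B_\rho(p,r)\subset B_d(p,Cr)\qquad\text{for } p\in E \text{ and } r<r_0.$$
Assume also that the chains with $x,p_1,\dots,p_L\in E$ and $r_1<r_0$ have bounded length. Then there is $N$ such that the conclusion of the strong BCP holds for all $d$-bounded sets $A\subset E$ and all families of balls with radii less than $r_0$.
\end{lemma}

\begin{proof}
If the radii are unbounded, one ball covers $A$. Otherwise, say that a ball of radius $r$ is of generation $n$ if $2^{-n-1}<r\leq2^{-n}$. Go through the generations in increasing order. In each one, select balls one at a time, as long as there is one whose center is not covered by the balls already selected. The selected centers of generation $n$ are $2^{-n-1}/C$-separated for $d$, so each stage is finite. The selected balls cover $A$.

Fix a selected ball $B$, with center $x$ and generation $n_0$, and consider the previously selected balls that meet $B$. Those of generation $n\leq n_0$ have their centers in $B_d(x,2C\,2^{-n})$. By the doubling property there are boundedly many of them for each $n$. Taking one of them in each occurring generation $n<n_0$ of a given parity, we get a chain with center $x$. Hence boundedly many generations occur. So $B$ meets at most $N-1$ previously selected balls, for a fixed $N$. Assigning each ball in turn to a subfamily that it does not meet, we get $N$ disjoint subfamilies.
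\end{proof}

The measure-theoretic consequences are obtained as in the Euclidean space. Assume that $Y$ is a manifold, that the balls are closed and shrink to their centers, and that the conclusion of Lemma~\ref{lem:covering} holds for every compact set $E$, with some $r_0=r_0(E)$. Up to a $\mu$-null set, $Y$ is a countable union of disjoint relatively compact open sets. In each of them, the proof of \cite[Theorem~2.8]{mattila}, which uses only these properties, gives the Vitali covering theorem for $\mu$. This means that the centered balls form a Vitali relation in the sense of \cite[2.8.16]{federer}, and the differentiation theorem follows by \cite[2.9.8]{federer}. The weak type estimate follows from BCP by summing over a subfamily with bounded overlap. Thus Corollary~\ref{cor:main} is a consequence of Theorem~\ref{thm:main}.

\section{Triangular frames and the length of chains} \label{section:frames}

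We work in a setting that will cover both groups and manifolds. Let $V=V_1\oplus\dots\oplus V_s$ be an orthogonal sum of Euclidean spaces and let $0<w_1<\dots<w_s$. For $u=(u_1,\dots,u_s)\in V$, set
$$m_l(u):=\max_{a\leq l}|u_a|^{1/w_a},\qquad m(u):=(m_1(u),\dots,m_s(u)),\qquad \|u\|:=m_s(u).$$
Sequences are compared term by term. Given a sequence $0\leq\kappa_1\leq\dots\leq\kappa_s$ and $a\leq b$, set
$$\kappa[a,b]:=\prod_{l=a}^{b-1}\kappa_l^{\,w_{l+1}-w_l},$$
so that $\kappa[a,a]=1$. We shall constantly use that $\kappa[a,b]\,\kappa[b,c]=\kappa[a,c]$ and that
$$\kappa_a^{\,w_b-w_a}\leq\kappa[a,b]\leq\kappa_{b-1}^{\,w_b-w_a}\qquad\text{for } a<b.$$

\begin{definition}[Triangular frame] \label{def:frame}
A \emph{triangular frame} on a manifold $P$ is a linear map $v\mapsto X(v)$ from $V$ to complete smooth vector fields on $P$ such that

(i) $v\mapsto X(v)(p)$ is an isomorphism onto $T_pP$ for every $p\in P$,

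(ii) the bilinear maps $c_p$ defined by $[X(v),X(v')](p)=X(c_p(v,v'))(p)$ are bounded uniformly in $p$, and $c_p(V_a,V_b)$ lies in the sum of the $V_k$ with $k\geq\max(a,b)$ and $w_k\leq w_a+w_b$,

(iii) for every $p\in P$, the composition of time-one flows
$$\Phi_p(u):=e^{X(u_1)}\circ\dots\circ e^{X(u_s)}(p)$$
is a diffeomorphism from $V$ onto $P$.

We then set $u(p,q):=\Phi_p^{-1}(q)$.
\end{definition}

We fix such a frame. In the next two lemmas, all constants depend only on the frame. Let $J=J(p,u)$ be the automorphism of $V$ defined by $d\Phi_p(u)h=X(Jh)(\Phi_p(u))$. We write $J_{ba}:V_a\to V_b$ for its blocks.

\begin{lemma} \label{lem:jacobian}
There are $C_0$ and $\theta_0>0$ such that, if $\|u\|\leq\theta_0$, then $(J^{-1})_{ba}=0$ for $b<a$, and
$$|(J^{-1})_{aa}-I|\leq C_0|u|,\qquad |(J^{-1})_{ba}|\leq C_0\,m(u)[a,b]\quad\text{for } a<b.$$
\end{lemma}

\begin{proof}
Assume that $\|u\|<1$ and let $h\in V_a$. Writing the linearized flows in the frame, we see that $Jh$ is computed as follows. Start from $\xi=0$ and solve $\dot\xi=h-c(u_a,\xi)$ during a unit of time. Then solve $\dot\xi=-c(u_i,\xi)$ during a unit of time, successively for $i=a-1,\dots,1$. Here $c$ is evaluated along the corresponding integral curves. By Gronwall's lemma $J=I+O(|u|)$, and by Definition~\ref{def:frame}~(ii), $\xi$ stays in $V_a\oplus\dots\oplus V_s$.

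Let $\kappa$ be a nondecreasing sequence in $(0,1]$ with $m(u)\leq\kappa$. On $V_a\oplus\dots\oplus V_s$, consider the norm
$$|\xi|_*:=\sum_{b\geq a}\frac{|\xi_b|}{\kappa[a,b]}.$$
Only indices $i\leq a$ occur in the equations. For $i\leq a\leq b$, the block of $c(u_i,\cdot)$ from $V_b$ to $V_k$ vanishes unless $0\leq w_k-w_b\leq w_i$. In that case its norm is at most
$$C|u_i|\leq C\kappa_b^{w_i}\leq C\kappa_b^{w_k-w_b}\leq C\kappa[b,k].$$
So the operator norm of $c(u_i,\cdot)$ for $|\cdot|_*$ is bounded independently of $\kappa$. Gronwall's lemma gives $|Jh|_*\leq C|h|$. Letting $\kappa$ decrease to $m(u)$, we get $|J_{ba}|\leq C\,m(u)[a,b]$.

For small $u$, the diagonal blocks of $J$ have inverses $I+O(|u|)$. For $a<b$, the block $(J^{-1})_{ba}$ is a signed sum, over the sequences $a=b_0<\dots<b_n=b$, of products of the blocks $J_{b_{j+1}b_j}$ and of inverses of diagonal blocks. We conclude by the multiplicativity of $m(u)[\cdot,\cdot]$.
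\end{proof}

\begin{lemma} \label{lem:addition}
There are $C_1\geq1$ and $0<\theta_1\leq1$ with the following property. Let $p,q,y\in P$ and set $u:=u(p,q)$, $v:=u(q,y)$, $u':=u(p,y)$. Let $\kappa$ be a nondecreasing sequence with $\kappa_s\leq\theta_1$ and $m(v)\leq\kappa$. Assume that $m(u)\leq\kappa$ or $m(u')\leq\kappa$. Then both $m(u)$ and $m(u')$ are at most $C_1\kappa$, and for every $b$,
$$|u'_b-u_b-v_b|\leq C_1\Big(\sum_{a<b}\kappa[a,b]\,|v_a|+\kappa_s^{w_1}|v_b|\Big).$$
\end{lemma}

\begin{proof}
Join $q$ to $y$ by following $X(v_s),\dots,X(v_1)$, each during a unit of time. The image $z(t)$ of this path under $\Phi_p^{-1}$ joins $u$ to $u'$. It solves $\dot z=J(p,z)^{-1}v_a$ on the piece that corresponds to $v_a$.

Start from an endpoint $z^0$ with $m(z^0)\leq\kappa$, and follow the path as long as $\|z\|\leq\theta_0$. We claim that $m_b(z)\leq C\kappa_b$ on this part of the path. If this is known for the indices less than $b$, Lemma~\ref{lem:jacobian} gives
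$$|z_b-z_b^0|\leq C\sum_{a\leq b}\kappa[a,b]\,|v_a|\leq C\kappa_b^{w_b},$$
so the claim follows by induction on $b$. If $\theta_1$ is small, it follows that $\|z\|$ never reaches $\theta_0$. Hence $m(z)\leq C\kappa$ and $|z|\leq C\kappa_s^{w_1}$ on the whole path. It remains to integrate $\dot z_b$ and to use Lemma~\ref{lem:jacobian} again.
\end{proof}

Given $\lambda\geq1$ and $\eps_1,\dots,\eps_s>0$, define $F_k(u)$ and $\rho(u)$ by \eqref{e:gauge}, and set $\rho(p,q):=\rho(u(p,q))$. Set $N_k:=F_k^{1/w_k}$. The sequence $N(u):=(N_1(u),\dots,N_s(u))$ is nondecreasing and
$$m(u)\leq N(u)\leq C(\lambda)\,m(u).$$
Since the exponents $w_k/w_{k-1}$ are larger than $1$, $F_k$ is a convex $C^1$ function of $(|u_1|,\dots,|u_k|)\in[0,+\infty)^k$. By the chain rule,
\begin{equation} \label{e:gradient}
\frac{\partial F_k}{\partial|u_a|}=\lambda^{k-a}\,\frac{w_k}{w_a}\,N(u)[a,k]\qquad\text{for } a\leq k.
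\end{equation}

The following proposition is the core of the paper.

\begin{proposition} \label{prop:chains}
Let $\lambda\geq2^{w_s+4}sC_1$ and $\eps_1,\dots,\eps_s>0$. There is $r_0>0$ such that the chains for $\rho$ with $r_1\leq r_0$ have bounded length.
\end{proposition}

\begin{proof}
The constants implicit in $\lesssim$ depend only on the frame, on $\lambda$ and on the $\eps_k$. We shall use a small number $\eta\in(0,1/2)$ and a small $r_0$, both depending only on these data, and then a large integer $n\geq s+2$, depending also on $\eta$. In particular $r_0$ is small enough for all the uses of Lemma~\ref{lem:addition} below. We assume that there is a chain with $r_1\leq r_0$ and with very large length $L$, and we derive a contradiction.

\smallskip
\emph{Step 1. Notation.} Let $x$ be the center of the chain and set $\sigma:=r_L/\eps_s$, so that $\|u(x,x_i)\|\leq\sigma$. In what follows, the superscripts $i$, $j$, $n$, $1$, $2$, $3$ on $u$, $t$ and $m$ are indices. Set
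$$u^i:=u(p_i,x),\qquad t^i_a:=\max(|u^i_a|,\sigma^{w_a}),\qquad m^i_l:=\max_{a\leq l}\,(t^i_a)^{1/w_a}=\max(m_l(u^i),\sigma).$$
Lemma~\ref{lem:addition}, applied to $(p_i,x,x_i)$ with the constant sequence $r_i/\eps_s$, gives $m^i_s\lesssim r_i$.

To each pair $i<j$ we attach
\begin{gather*}
\kappa:=\max(m^i,m^j),\qquad y:=u(p_i,p_j),\qquad z:=u(p_i,x_i),\\
e_b:=\sum_{a<b}\kappa[a,b]\,t^j_a+\kappa_s^{w_1}t^j_b.
\end{gather*}
Lemma~\ref{lem:addition}, applied to $(p_i,p_j,x)$ and to $(p_i,x,x_i)$, gives $m(y)\leq C_1\kappa$ and
\begin{equation} \label{e:increments}
|u^i_b-y_b-u^j_b|\leq C_1e_b,\qquad |z_b-u^i_b|\leq\sigma^{w_b}+C_1e_b.
\end{equation}
Since $\rho(z)\leq r_i<\rho(y)$, we can choose $k$ with $\eps_kN_k(z)\leq r_i<\eps_kN_k(y)$. Then
\begin{equation} \label{e:violated}
F_k(z)<F_k(y)\qquad\text{and}\qquad r_i\lesssim\kappa_k.
\end{equation}
Finally, set $E:=\max_{a\leq k}\kappa[a,k]\,t^j_a>0$ and
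$$S:=\{a\leq k;\; \kappa[a,k]\,t^j_a\geq\eta E\},\qquad T:=\{a\leq k;\; t^j_a\leq\eta^2\,t^i_a\}.$$
Thus $S$ consists of the layers that contribute significantly to the variation of $F_k$, and $T$ of those in which $p_j$ is much closer to $x$ than $p_i$ is.

We claim that
\begin{equation} \label{e:key}
(m^j_l)^{w_l}\leq\eta^{-1}\,\kappa[a,l]\,t^j_a\qquad\text{for } a\in S \text{ and } a\leq l\leq k.
\end{equation}
Indeed, choose $c\leq l$ with $m^j_l=(t^j_c)^{1/w_c}$. Then $\kappa_c\geq m^j_l$, and so
$$(m^j_l)^{w_l}\leq\kappa[c,l]\,t^j_c\leq E/\kappa[l,k]\leq\eta^{-1}\kappa[a,l]\,t^j_a.$$

Cover each $V_a$ by finitely many narrow cones. If $L$ is large enough in terms of $n$, the pigeonhole principle and Ramsey's theorem give $n$ indices, which we relabel $1,\dots,n$, such that
\begin{equation} \label{e:cones}
\langle u^i_a,u^j_a\rangle\geq\tfrac34\,|u^i_a|\,|u^j_a|\qquad\text{for all } a,i,j,
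\end{equation}
and such that the triple $(k,S,T)$ is the same for all pairs $i<j$. We keep the same value of $\sigma$.

\smallskip
\emph{Step 2. If $n$ is large, then $S\subset T$.} Here $C_\eta$ denotes constants that may also depend on $\eta$, but not on $n$. Assume that $a\in S\setminus T$. The pairs $(j,n)$ give $t^j_a\leq\eta^{-2}t^n_a\leq C_\eta r_n^{w_a}$ for all $j$. We claim that
$$m^j_l\leq C_\eta r_n\qquad\text{for } a\leq l\leq k \text{ and } j\geq l+1.$$
For $l=a$, this follows from \eqref{e:key} for the pair $(1,j)$. Assume that it holds for $l-1\geq a$, and let $j\geq l+1$. For the pair $(l,j)$ we have $\kappa_{l-1}\leq C_\eta r_n$, hence $\kappa[a,l]\leq C_\eta r_n^{w_l-w_a}$. Then \eqref{e:key} gives the claim for $l$.

By \eqref{e:violated} for the pair $(s+1,s+2)$, we obtain
$$r_{s+1}\leq C_\eta r_n\leq C_\eta\,2^{s+1-n}\,r_{s+1}.$$
We fix $n$ so large that this is impossible.

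\smallskip
\emph{Step 3. Estimates in the layers of $S$.} From now on, $\kappa$, $y$, $z$, $e_b$ and $E$ refer to the pair $(1,2)$. Let $a\in S$. Since $a\in T$,
\begin{equation} \label{e:decay}
\sigma^{w_a}\leq t^3_a\leq\eta^2\,t^2_a\qquad\text{and}\qquad t^2_a\leq\eta^2\,t^1_a.
\end{equation}
In particular $t^1_a=|u^1_a|$ and $t^2_a=|u^2_a|$.

Let $a\leq l\leq k$. By \eqref{e:key} and \eqref{e:decay},
$$(m^2_l)^{w_l}\leq\eta\,\kappa[a,l]\,t^1_a\leq\eta\,\kappa_l^{w_l}.$$
Hence $\sigma\leq m^2_l<\kappa_l$, which forces $\kappa_l=m_l(u^1)$. Moreover $t^2_c\leq\eta^{w_1/w_s}\kappa_l^{w_c}$ for all $c\leq l$. So \eqref{e:increments} gives, for $b\leq l$,
$$|y_b-u^1_b|\leq t^2_b+C_1e_b\leq(1+sC_1)\,\eta^{w_1/w_s}\kappa_l^{w_b}.$$
If $\eta$ is small, it follows that $N_l(y)\geq m_l(y)\geq\kappa_l/2$. Therefore
\begin{equation} \label{e:weights}
\kappa[a,b]\leq2^{w_s}N(y)[a,b]\qquad\text{for } a\in S \text{ and } a\leq b\leq k.
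\end{equation}

Next, $e_a\leq sE/\kappa[a,k]\leq s\eta^{-1}t^2_a$. By \eqref{e:increments} and \eqref{e:decay} we get $|y_a-u^1_a|\leq(1+sC_1)\,\eta\,|u^1_a|$. If $\eta$ is small, then $y_a\neq0$ and, by \eqref{e:cones}, $\langle y_a/|y_a|,u^2_a\rangle\geq\frac12 t^2_a$. For every $b$, \eqref{e:increments} also gives
$$|z_b-y_b-u^2_b|\leq\sigma^{w_b}+2C_1e_b.$$
Using $|z_a|-|y_a|\geq\langle y_a/|y_a|,z_a-y_a\rangle$ and \eqref{e:decay} in the first case below, and the triangle inequality in the second, we conclude that
\begin{equation} \label{e:gain}
|z_a|-|y_a|\geq
\begin{cases}
\frac14\,t^2_a-2C_1e_a & \text{if } a\in S,\\
-2\,t^2_a-2C_1e_a & \text{if } a\notin S.
\end{cases}
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Let $\omega_a$ be the partial derivative \eqref{e:gradient} at the point $y$. In the sums below, all indices are at most $k$. By convexity and \eqref{e:gain},
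\begin{multline*}
F_k(z)-F_k(y)\geq\sum_a\omega_a\,(|z_a|-|y_a|)
\geq\frac14\sum_{a\in S}\omega_a\,t^2_a-2\sum_{a\notin S}\omega_a\,t^2_a\\
-2C_1\sum_a t^2_a\sum_{b>a}\omega_b\,\kappa[a,b]-2C_1\kappa_s^{w_1}\sum_a\omega_a\,t^2_a.
\end{multline*}
For $a\in S$, it follows from \eqref{e:gradient}, \eqref{e:weights} and the choice of $\lambda$ that
$$2C_1\sum_{b>a}\omega_b\,\kappa[a,b]\leq\frac{2^{w_s+1}sC_1}{\lambda}\,\omega_a\leq\frac{\omega_a}{8}.$$
Since $m(y)\leq C_1\kappa$, we have $\omega_b\lesssim\kappa[b,k]$ for all $b$. So all the terms with $a\notin S$ are $\lesssim\eta E$ in absolute value, and the last term is $\lesssim r_0^{w_1}E$. Finally, an index $a$ that realizes the maximum $E$ belongs to $S$, and $\omega_a\,t^2_a\geq2^{-w_s}E$ by \eqref{e:weights}. Altogether,
$$F_k(z)-F_k(y)\geq\big(2^{-w_s-3}-C\eta-Cr_0^{w_1}\big)E,$$
where $C$ depends neither on $\eta$ nor on $r_0$. For $\eta$ and $r_0$ small, this contradicts \eqref{e:violated}.
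\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{section:proofmain}

Since $D$ is diagonalizable over $\C$, each $V_k$ has a scalar product for which the maps $r^{-w_k}r^D$ are isometries. Let $X(v)$ be the left-invariant vector field associated with $v\in V:=\g$. Then
$$\Phi_p(u)=p\,\exp(u_s)\cdots\exp(u_1).$$
By the Baker-Campbell-Hausdorff formula, the component of $\log\Phi_e(u)$ in $V_k$ is $u_k$ plus a polynomial in $u_1,\dots,u_{k-1}$. Hence $\log\circ\,\Phi_e$ is a polynomial bijection with polynomial inverse, and $X$ is a triangular frame. Fix $\lambda$ as in Proposition~\ref{prop:chains}. For any choice of the $\eps_k$, the function $\rho$ is a continuous homogeneous gauge.

To obtain the triangle inequality, we make the higher layers cheap, as in the constructions of Guivarc'h \cite{guivarch} and of Hebisch and Sikora \cite{HS}. Below, $C$ depends on $\lambda$ but not on the $\eps_k$. Let $u:=u(p,q)$, $v:=u(q,y)$ and $u':=u(p,y)$. Then
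$$u'_k=u_k+v_k+Q_k(u,v),$$
where $Q_k$ is a polynomial. It is homogeneous of degree $w_k$ when the variables of $V_a$ are given the weight $w_a$, and it vanishes if $u=0$ or $v=0$. So each of its monomials contains a variable of $u$ and a variable of $v$, and involves only the layers of index less than $k$. In particular $Q_1=0$.

Let $k\geq2$, and let $R\geq r$ be the two numbers $m_{k-1}(u)$ and $m_{k-1}(v)$. Since $w_1\geq1$, we have $|Q_k|\leq CR^{w_k-1}r$. We claim that
\begin{equation} \label{e:subadditive}
F_k(u')\leq F_k(u)+F_k(v)+CR^{w_k-1}r.
\end{equation}
This is clear if $R=0$, so by homogeneity we may assume that $R=1$. In the first $k-1$ layers, $u'$ then lies within Euclidean distance $Cr$ of one of the bounded vectors $u$ and $v$. The function $F_{k-1}^{w_k/w_{k-1}}$ depends only on these layers and is locally Lipschitz. Together with the bound on $Q_k$, this proves \eqref{e:subadditive}.

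Let $\alpha\geq\beta$ be the two numbers $\rho(u)$ and $\rho(v)$. Then $R\leq\alpha/\eps_{k-1}$ and $r\leq\beta/\eps_{k-1}$. Since $w_k>1$, we may take $\eps_k/\eps_{k-1}$ so small that \eqref{e:subadditive} gives
\begin{equation} \label{e:room}
\eps_k^{w_k}F_k(u')\leq\alpha^{w_k}+\beta^{w_k}+\tfrac12(w_k-1)\,\alpha^{w_k-1}\beta.
\end{equation}
On the other hand, by convexity,
\begin{equation} \label{e:slack}
(\alpha+\beta)^{w_k}\geq\alpha^{w_k}+w_k\alpha^{w_k-1}\beta\geq\alpha^{w_k}+\beta^{w_k}+(w_k-1)\,\alpha^{w_k-1}\beta.
\end{equation}
Hence $\eps_kN_k(u')\leq\alpha+\beta$. This also holds for $k=1$, because $u'_1=u_1+v_1$ and $w_1\geq1$. This proves (i).

For (ii), take $y=p$, so that $v_k=-u_k-Q_k(u,v)$. By induction on the layers, $m(v)\leq Cm(u)$. Thus $F_1(v)=F_1(u)$ and $F_k(v)\leq F_k(u)+Cm_{k-1}(u)^{w_k}$ for $k\geq2$. It follows that
$$\eps_k^{w_k}F_k(v)\leq\big(1+C(\eps_k/\eps_{k-1})^{w_k}\big)\,\rho(u)^{w_k},$$
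and (ii) holds if the ratios $\eps_k/\eps_{k-1}$ are small enough.

Finally, $d(p,q):=\max(\rho(p,q),\rho(q,p))$ is a homogeneous distance comparable to $\rho$. It is doubling, by homogeneity and compactness of the unit ball. Dilations map chains to chains, so Proposition~\ref{prop:chains} bounds the length of all chains. Lemma~\ref{lem:covering}, with $E=G$ and $r_0=+\infty$, gives (iii). \qed

\section{Proof of Theorem \ref{thm:manifolds}} \label{section:proofmanifolds}

We first lift the vector fields locally to a triangular frame, in the spirit of Rothschild and Stein \cite{RS}. We then come back down by a quotient map, following the use of submetries in \cite{LR-step3}. At the end we glue the local solutions.

We use the following results of Nagel, Stein and Wainger \cite[Proposition~1.1, Theorems~1 and~4]{NSW}. The distance $d$ induces the manifold topology, and compact subsets of $(M,d)$ are doubling. Consider a compact subset of a chart near which the brackets $Z_I$ of length $|I|\leq s-1$ span the tangent space. On this set, $d(p,q)\leq C|p-q|^{1/(s-1)}$. Moreover, for small $t$, the time-one flow of $\sum_{|I|\leq s-1}a_IZ_I$ with $|a_I|\leq t^{|I|}$ moves its points by at most $Ct$ for $d$.

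\subsection*{The lift}
Fix $o\in M$ and $s\geq2$ such that the brackets of length at most $s-1$ span the tangent space near $o$. Identify a neighborhood of $o$ with $\R^n$. In this chart, multiply the $Z_i$ by a compactly supported smooth function equal to $1$ near $o$.

Let $V_1,\dots,V_{s-1}$ be the first layers of the free Lie algebra with one generator for each $Z_i$. Let $Z$ be the homomorphism from this algebra to vector fields on $\R^n$ that sends the generators to the truncated fields. Let $G$ be the free nilpotent group of step $s-1$, with Lie algebra $V_1\oplus\dots\oplus V_{s-1}$ and left-invariant fields $Y(v)$. Set $V_s:=\R^n$ and $w_k:=k$. On $P:=G\times\R^n$, define
$$X(v):=(Y(v),Z(v))\quad\text{for } v\in V_k,\ k<s,\qquad X(v):=(0,v)\quad\text{for } v\in V_s.$$
Let $v\in V_a$ and $v'\in V_b$. If $a+b<s$, then $[X(v),X(v')]=X([v,v'])$. If $a+b\geq s$, this bracket is tangent to the factor $\R^n$ and has bounded coefficients. Moreover
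$$\Phi_{(g,p)}(u)=\big(g\exp(u_{s-1})\cdots\exp(u_1),\,\Psi_p(u)\big),$$
where
$$\Psi_p(u):=e^{Z(u_1)}\circ\dots\circ e^{Z(u_{s-1})}(p+u_s).$$
The first component determines $u_1,\dots,u_{s-1}$, and the second one then determines $u_s$. Hence $X$ is a triangular frame. It is invariant under the left action of $G$, which is transitive on the fibers of $P\to\R^n$. Let $\tilde\rho$ be the function on $P\times P$ given by \eqref{e:gauge}, with $\lambda$ as in Proposition~\ref{prop:chains}.

\begin{lemma} \label{lem:lift}
For suitable $\eps_k$ and all small $r_0$, the function $\min(\tilde\rho,r_0)$ is an asymmetric distance on $P$.
\end{lemma}

\begin{proof}
Let $u$, $v$, $u'$ be as in Section~\ref{section:proofmain}. Their first $s-1$ layers obey the group law of $G$, so the argument of that section applies for $k<s$. It remains to estimate $Q_s:=u'_s-u_s-v_s$.

This is a smooth function of $(u,v)$ which vanishes if $u=0$ or $v=0$. Its derivatives are bounded on bounded sets, uniformly in the base point, because the fields $Z(v)$ have compact support. By Taylor's formula, $Q_s$ is the sum of a remainder $O(|u|\,|v|\,(|u|+|v|)^{s-1})$ and of a polynomial with bounded coefficients, each monomial of which contains a variable of $u$ and a variable of $v$.

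Let $R'\geq r'$ be the numbers $\|u\|$ and $\|v\|$, assumed to be small, and let $R\geq r$ be $m_{s-1}(u)$ and $m_{s-1}(v)$. Lemma~\ref{lem:addition} gives $|Q_s|\leq C(R')^s$, so the polynomial has no monomial of weighted degree less than $s$. Its monomials of weighted degree $s$ cannot involve $V_s$, and they are bounded by $CR^{s-1}r$. The other monomials and the remainder are bounded by $C(R')^sr'$.

Hence \eqref{e:subadditive} holds for $k=s$ with the additional term $C(R')^sr'$. Once $\eps_s/\eps_{s-1}$ is fixed small enough, \eqref{e:room} holds with an additional term $C'\alpha^s\beta$. By \eqref{e:slack}, the triangle inequality holds whenever $\alpha\leq r_0$, if $r_0$ is small. This proves the lemma.
\end{proof}

\subsection*{The quotient}
Take $r_0$ small enough for Proposition~\ref{prop:chains} and Lemma~\ref{lem:lift}. For $p,q\in\R^n$, set
$$\bar\rho(p,q):=\min\big(r_0,\ \min\{\tilde\rho(u);\; \Psi_p(u)=q\}\big).$$
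The inner minimum is over a nonempty closed set, and it is attained because $\tilde\rho$ is proper on $V$. All lifts $\tilde p$, $\tilde q$ of $p$, $q$ to $P$ satisfy $\tilde\rho(\tilde p,\tilde q)\geq\bar\rho(p,q)$. If $\bar\rho(p,q)<r_0$, some pair of lifts gives equality, and by $G$-invariance either one of the two lifts can be prescribed. It follows that $\bar\rho$ is an asymmetric distance.

It also follows that chains with $r_1<r_0$ can be lifted. Choose any lift $\tilde x$ of the center, then lifts $\tilde x_i$ with $\tilde\rho(\tilde x,\tilde x_i)\leq r_L$, and then lifts $\tilde p_i$ with $\tilde\rho(\tilde p_i,\tilde x_i)\leq r_i$. We have $\tilde\rho(\tilde p_i,\tilde p_j)\geq\bar\rho(p_i,p_j)>r_i$ for $i<j$. By Proposition~\ref{prop:chains}, the chains for $\bar\rho$ with $r_1<r_0$ have bounded length.

Next we check that, for $p$ and $q$ in a neighborhood of $o$,
\begin{equation} \label{e:comparable}
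C^{-1}d(p,q)\leq\bar\rho(p,q)\leq Cd(p,q).
\end{equation}
The results quoted from \cite{NSW} give $d(p,\Psi_p(u))\leq C\|u\|$ for small $u$, hence the first inequality. For the second one, note that $\bar\rho(p,e^{Z(v)}p)\leq C|v|$ for $v\in V_1$. By the triangle inequality, $\bar\rho(p,q)\leq C\int|h|$ whenever $q$ is reached from $p$ with a piecewise constant control $h$. Since $\bar\rho(q',q)\leq C|q'-q|^{1/s}$, this extends to all controls by approximation in $L^1$. If $p$ and $q$ are close to $o$, almost minimizing curves stay in the region where the fields have not been modified. This proves \eqref{e:comparable}.

\subsection*{Gluing}
Take a locally finite cover of $M$ by open sets $U$, each relatively compact in a chart as above and such that \eqref{e:comparable} holds on $\overline U$. For each $U$, define $\pi:M\to\R^n$ as the chart map on $U$, and as a fixed point of $\R^n\setminus U$ on $M\setminus U$. Set
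$$\psi_U(p):=\inf_{y\in\R^n\setminus U}\bar\rho(\pi p,y),\qquad \rho_U(p,q):=\min\big(\bar\rho(\pi p,\pi q),\psi_U(p)\big),$$
and $\rho:=\max_U\rho_U$. The function $\psi_U$ is positive and continuous on $U$, it vanishes elsewhere, and $\psi_U(p)\leq\bar\rho(\pi p,\pi q)+\psi_U(q)$. This last inequality shows that $\rho_U$, and hence $\rho$, satisfies the triangle inequality.

A curve that leaves $U$ meets $\partial U$. So \eqref{e:comparable} gives, for all $p,q\in M$,
$$\min\big(C_U^{-1}d(p,q),\psi_U(p)\big)\leq\rho_U(p,q)\leq C_U\,d(p,q).$$
Let $E\subset M$ be compact. It meets finitely many sets $U$, and $\max_U\psi_U$ has a positive lower bound on $E$. Therefore
\begin{equation} \label{e:global}
C^{-1}\min(d(p,q),1)\leq\rho(p,q)\leq Cd(p,q)\qquad\text{for } p\in E,\ q\in M.
\end{equation}
Thus $\rho$ is a continuous asymmetric distance, comparable to $d$ on $E\times E$. Its small balls centered in $E$ satisfy the inclusions required in Lemma~\ref{lem:covering}.

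It remains to bound the length of chains for $\rho$ with $x,p_i\in E$ and $r_1$ small. By Ramsey's theorem, we may assume that there is a single $U$ such that $\rho_U(p_i,p_j)>r_i$ for all $i<j$. For $i<L$ we then have $\psi_U(p_i)>r_i$, and so $p_i\in U$. Since $\rho_U(p_i,x_i)\leq r_i$, we get $x_i\in U$ and
$$\bar\rho(p_i,x_i)\leq r_i<\bar\rho(p_i,p_j)\qquad\text{for } i<j<L.$$
Moreover $\bar\rho(x_1,x_i)\leq Cr_L$ for $i<L$, by \eqref{e:comparable} and \eqref{e:global}. After deleting boundedly many final terms, we have a chain for $\bar\rho$ with center $x_1$. Hence $L$ is bounded, and Lemma~\ref{lem:covering} applies. The statements about measures follow as explained at the end of Section~\ref{section:chains}.

If $M$ is compact, then $\rho$ is bounded and comparable to $d$. In any chain, all radii except boundedly many are then small. So Lemma~\ref{lem:covering} applies with $E=M$ and with no restriction on the radii. \qed

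\section{Proof of Theorems \ref{thm:classification} and \ref{thm:symmetric}} \label{section:sharpness}

Let $\rho$ be a homogeneous gauge on a group with dilations, and let $K$ be its unit ball. Unless otherwise stated, no regularity is assumed on $K$. As in \cite{LR-step3}, a \emph{family of Besicovitch balls} is a finite family of balls with a common point, none of which contains the center of another. If BCP holds with constant $N$, such a family has at most $N$ balls, since all of them are needed to cover their centers.

\begin{lemma} \label{lem:extension}
Assume that there are a set $\Omega\subset G$ and a neighborhood $W$ of $e$ with the following property. For every finite set $\Lambda\subset\Omega$ there are arbitrarily small $t>0$ such that $\delta_t(\Lambda)\subset\Omega$ and such that some $g\in(K\cap\Omega)\setminus W$ satisfies
$$g\,(\delta_th)^{-1}\notin K\qquad\text{for all } h\in\Lambda.$$
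Then there are families of Besicovitch balls of arbitrarily large cardinality.
\end{lemma}

\begin{proof}
The balls $B_\rho(g_i^{-1},r_i)$ form such a family, with common point $e$, when $g_i\in\delta_{r_i}(K)$ and $g_ig_j^{-1}\notin\delta_{r_i}(K)$ for $i\neq j$. We add one ball at a time, starting from the empty family and keeping the $g_i$ in $\Omega$.

Apply the assumption to $\Lambda=\{g_i\}$. Replace each $(g_i,r_i)$ by $(\delta_tg_i,tr_i)$ and add $(g,1)$. The only conditions left to check are $(\delta_tg_i)g^{-1}\notin\delta_{tr_i}(K)$, that is, $g\notin\delta_t(\delta_{r_i}(K)^{-1}g_i)$. They hold for small $t$, because these last sets are then contained in $W$.
\end{proof}

In the next two propositions, we find $g$ by almost maximizing a function with a logarithmic barrier.

\begin{proposition} \label{prop:jordan}
If the dilations are not diagonalizable, there are families of Besicovitch balls of arbitrarily large cardinality.
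\end{proposition}

\begin{proof}
Choose a layer $V_a$ on which $D$ is not diagonalizable. There are $\alpha\in\C$ with real part $w:=w_a$ and $\R$-linear maps $\xi,\zeta:V_a\to\C$ such that
$$\zeta\circ D=\alpha\zeta,\qquad \xi\circ D=\alpha\xi-\zeta,\qquad \operatorname{Re}\zeta\neq0.$$
The closed subgroup $H:=\exp(V_a\oplus\dots\oplus V_s)$ projects homomorphically onto $(V_a,+)$. Composing this projection with $\operatorname{Re}\xi$ and $\operatorname{Re}\zeta$, we get homomorphisms $x,y:H\to\R$. We only consider $t\in(0,1)$ with $t^\alpha=t^w$. There are arbitrarily small such $t$, and they satisfy
$$x(\delta_th)=t^w\big(x(h)+|\log t|\,y(h)\big),\qquad y(\delta_th)=t^wy(h).$$

Set $\Omega:=\{h\in H;\; y(h)>0\}$ and $\varphi:=-x+\log y$ on $\Omega$. The supremum $\varphi^*$ of $\varphi$ on $K\cap\Omega$ is finite. There is $c>0$ such that every $g\in K\cap\Omega$ with $\varphi(g)>\varphi^*-1$ satisfies $y(g)\geq c$. In particular these points avoid a neighborhood $W$ of $e$.

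Let $\Lambda\subset\Omega$ be finite. For small $t$, all such $g$ and all $h\in\Lambda$, we have $g(\delta_th)^{-1}\in\Omega$ and
$$\varphi(g(\delta_th)^{-1})=\varphi(g)+t^w|\log t|\,y(h)+O(t^w)\geq\varphi(g)+t^w.$$
Choosing $g$ with $\varphi(g)>\varphi^*-t^w$, we get $g(\delta_th)^{-1}\notin K$. Lemma~\ref{lem:extension} applies.
\end{proof}

\begin{proposition} \label{prop:symmetric}
Assume that $G$ is graded, that $[V_a,V_b]\neq\{0\}$ for some $a<b$, and that $K=K^{-1}$. Then there are families of Besicovitch balls of arbitrarily large cardinality.
\end{proposition}

\begin{proof}
As in \cite{LR-graded}, we use a Heisenberg subquotient. Choose $X\in V_a$ and $Y\in V_b$ with $[X,Y]\neq0$. Let $\mathfrak h$ be the subalgebra they generate and set $H:=\exp\mathfrak h$. All the weights that occur in $[\mathfrak h,[\mathfrak h,\mathfrak h]]$ are larger than $w_a+w_b$. So $X$, $Y$, $[X,Y]$ give a basis of the quotient of $\mathfrak h$ by this ideal. The corresponding exponential coordinates are functions $x,y,z$ on $H$, homogeneous of degrees $w_a$, $w_b$, $w_a+w_b$. The functions $x$ and $y$ are homomorphisms, and
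$$z(gh)=z(g)+z(h)+\tfrac12\big(x(g)y(h)-x(h)y(g)\big).$$

Set $\Omega:=\{h\in H;\; x(h)>0\}$ and $K':=\{g\in K\cap H;\; x(g)\neq0,\ y(g)>0\}$. The supremum $\varphi^*$ of $\varphi:=z+\log y$ on $K'$ is finite. There is $c>0$ such that every $g\in K'$ with $\varphi(g)>\varphi^*-1$ satisfies $y(g)\geq c$. So these points and their inverses avoid a neighborhood $W$ of $e$.

Let $\Lambda\subset\Omega$ be finite. For such $g$, for $h\in\Lambda$ and for small $t$, the values of $\varphi$ at the two points $g(\delta_th)^{-1}$ and $(\delta_th)g$ are both of the form
$$\varphi(g)+\tfrac12\,t^{w_a}x(h)y(g)+O(t^{w_b}).$$
Since $w_a<w_b$, they are at least $\varphi(g)+c't^{w_a}$ for all small $t$, uniformly in $g$ and $h$, where $c'>0$.

Fix a small $t_0$ and choose $g\in K'$ with $\varphi(g)>\varphi^*-c't_0^{w_a}$. Then choose $t\in[t_0,2t_0]$ such that $t^{w_a}x(h)\neq|x(g)|$ for all $h\in\Lambda$. The two points above satisfy $x\neq0$, $y>0$ and $\varphi>\varphi^*$, so they do not belong to $K$. Since $K=K^{-1}$, we get
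$$g,\,g^{-1}\in K,\qquad g\,(\delta_th)^{-1}\notin K,\qquad g^{-1}(\delta_th)^{-1}\notin K.$$
One of $g$ and $g^{-1}$ belongs to $\Omega$, and Lemma~\ref{lem:extension} applies.
\end{proof}

The passage from large families of Besicovitch balls to a measure that cannot be differentiated goes back to Preiss \cite{preiss}. We include a proof because our gauges are not distances.

\begin{lemma} \label{lem:measure}
Assume that $\rho$ is continuous and has families of Besicovitch balls of arbitrarily large cardinality. Then the differentiation theorem fails for some finite Radon measure.
\end{lemma}

\begin{proof}
We choose inductively compact neighborhoods $U_0\supset U_1\supset\cdots$ of $e$ shrinking to $\{e\}$, sets $P_l$ of $2^l$ points with $P_lU_l\subset U_{l-1}$, and radii $r_l(p)$ for $p\in P_l$, such that
\begin{equation} \label{e:cantor}
\rho(pa,e)<r_l(p)<\rho(pa,p'b)\qquad\text{for distinct } p,p'\in P_l \text{ and } a,b\in U_l.
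\end{equation}
We also require the radii of level $l$ to be smaller than $1/l$ and than all the previous ones. To do so, take a family of $2^l$ Besicovitch balls with common point $e$, enlarge the radii slightly, apply a small dilation, and choose $U_l$ by continuity.

Each sequence $(\xi_l)\in\prod_lP_l$ determines a point $g$, namely the intersection of the nested sets $\xi_1\cdots\xi_lU_l$. By \eqref{e:cantor}, distinct sequences give distinct points. Let $\mu_0$ be the law of $g$ when the $\xi_l$ are independent and uniformly distributed. It has no atoms. Set $a_l:=2^{-1-2-\dots-l}$. Let $\mu_1$ be the sum, over all $l\geq1$ and all $(\xi_1,\dots,\xi_{l-1})$, of a point mass $a_l$ at $\xi_1\cdots\xi_{l-1}$. Its total mass is $\sum_l2^{-l}=1$.

By \eqref{e:cantor}, the ball $B:=B_\rho(g,r_l(\xi_l))$ contains $\xi_1\cdots\xi_{l-1}$. It contains no point whose sequence differs from that of $g$ in one of the first $l$ terms. Hence $\mu_0(B)\leq a_l\leq\mu_1(B)$. Let $\mu:=\mu_0+\mu_1$ and let $f$ be the characteristic function of the set of atoms of $\mu_1$. The $\mu$-average of $f$ on $B$ is at least $1/2$ for every $l$, whereas $f(g)=0$ for $\mu_0$-almost every $g$.
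\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Replacing $D$ by $D/w_1$ and $\rho$ by $\rho^{w_1}$ does not change the family of balls with a given center. So we may assume that $w_1=1$. Then (i) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii), and it implies (iv) by the discussion at the end of Section~\ref{section:chains}. If (i) fails, then (iii) fails by Proposition~\ref{prop:jordan}, and (iv) fails by Proposition~\ref{prop:jordan} and Lemma~\ref{lem:measure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
The condition is necessary by Proposition~\ref{prop:symmetric}. Conversely, assume that different layers commute and, as above, that $w_1=1$. Then $\exp(u_s)\cdots\exp(u_1)=\exp(u_1+\dots+u_s)$, and so $u(q,p)=-u(p,q)$. Hence the gauge \eqref{e:gauge}, which is continuous and satisfies the strong BCP by Section~\ref{section:proofmain}, is symmetric.
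\end{proof}

\end{document}
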